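\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Conc}{\mathscr C}
\newcommand{\tP}{\mathscr P}
\newcommand{\KMW}{\mathbf K^{MW}_2}
\newcommand{\KM}{\mathbf K^{M}_2}
\newcommand{\CHW}{\widetilde{CH}{}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\title[Representability beyond affine schemes]{Representability of principal bundles in $\aone$--homotopy theory beyond affine schemes}
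\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asok, Hoyois and Wendt identified $\aone$--homotopy classes of maps from a smooth affine scheme to $BG$ with Nisnevich locally trivial $G$--torsors, for $G$ isotropic reductive. We extend their theorem to non-affine schemes, where torsors have to be taken up to concordance. We treat all isotropic groups on schemes that are the disjoint union of an affine open and an affine closed subscheme, all split groups on all smooth quasi-projective surfaces (over infinite perfect fields of characteristic not $2$), and $GL_r$ on smooth projective varieties of dimension less than $r/2$. In particular, vector bundles on a smooth complex projective surface are classified up to concordance by their rank and their Chern classes in the Chow ring.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $k$ is a field and $G$ is a reductive $k$--group that is \emph{isotropic}, meaning that every almost $k$--simple factor of its derived group contains $\mathbf G_m$. For a smooth $k$--scheme $X$, write $[X,BG]_{\aone}$ for the set of maps to the classifying space in the Morel--Voevodsky $\aone$--homotopy category. Asok, Hoyois and Wendt proved that
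\begin{equation}\label{eqn:AHW}
H^1_{\Nis}(X,G)\cong [X,BG]_{\aone}\qquad\text{if $X$ is affine,}
\end{equation}
first for infinite $k$ \cite[Theorem 4.1.3]{AHW2} and then for all $k$ \cite{AHW3}. The hypotheses on the base and on the group have since been relaxed by Stavrova \cite{Stavrova}, \v Cesnavi\v cius \cite{Ces}, Guo and Liu \cite{GuoLiu}, and Liu \cite[Theorem 1.16]{Liu}, who allows non-constant groups on unramified regular rings. In all of these results $X$ is affine. This is the hypothesis that we weaken here.

On a non-affine scheme, torsors move in families. Call two torsors on $X$ \emph{concordant} if they are joined by a chain of torsors on $X\times\aone$, and let $\Conc(X,G)$ be the set of concordance classes. The right-hand side of \eqref{eqn:AHW} cannot distinguish concordant torsors, so the map to study is
\[
\Phi\colon \Conc(X,G)\longrightarrow [X,BG]_{\aone}.
\]
For affine $X$, concordant torsors are isomorphic, and \eqref{eqn:AHW} says that $\Phi$ is bijective.

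\begin{thmintro}[See Theorems~\ref{thm:twostrata}, \ref{thm:surfaces} and \ref{thm:largerank}]\label{thmintro:main}
Suppose $G$ is an isotropic reductive $k$--group and $X$ is a smooth quasi-projective $k$--scheme. The map $\Phi$ is a bijection in each of the following cases.
\begin{enumerate}
\item[(i)] $X$ has an affine open subscheme whose complement is affine.
\item[(ii)] $\dim X\leq 2$, the group $G$ is split, and $k$ is infinite, perfect and of characteristic $\neq 2$.
\item[(iii)] $X$ is projective, $G=GL_r$ with $r>2\dim X$, and $k$ is infinite.
\end{enumerate}
In \textup{(iii)}, the inequality $r>\dim X$ suffices for surjectivity.
\end{thmintro}

\begin{remintro}
Case (i) contains \eqref{eqn:AHW}, from which it is deduced. It applies to every smooth $X$ that is projective over an affine variety with fibers of dimension $\leq 1$. Most of our work goes into (ii). A projective surface is not covered by two affines, and the deformation theory of its torsors is obstructed. Nevertheless (ii) imposes no condition on the surface, on the type of $G$, or on the stability or characteristic classes of the torsors.
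\end{remintro}

Obstruction theory computes the target of $\Phi$ on a surface, and we obtain an explicit classification.

\begin{thmintro}[See Corollary~\ref{cor:classification}]\label{thmintro:classification}
Suppose $k$ is infinite, perfect and of characteristic $\neq2$, and $S$ is a smooth projective surface over $k$.
\begin{enumerate}
\item[(i)] If $G$ is split, simple and simply connected, then $\Conc(S,G)$ is the Chow--Witt group $\CHW^2(S)$ if $G\cong Sp_{2n}$ with $n\geq1$, and the Chow group $CH^2(S)$ otherwise.
\item[(ii)] If $k$ is algebraically closed and $r\geq2$, then $(c_1,c_2)\colon\Conc(S,GL_r)\to \operatorname{Pic}(S)\times CH^2(S)$ is a bijection.
\end{enumerate}
\end{thmintro}

The closest earlier work that we know is that of Asok, Kebekus and Wendt \cite{AKW}, which builds on Str{\o}mme \cite{Stromme}. They compare concordance with $\aone$--homotopy for rank two bundles on $\mathbb P^2$, and show that the associated $\mathbb P^1$--bundles are $\aone$--$h$--cobordant if they are $\aone$--weakly equivalent and one of the bundles is split. Theorem~\ref{thmintro:classification}(ii) needs no splitting assumption and holds on every surface. Vector bundles on curves were treated by Hogadi and Yadav \cite{HY}. The surjectivity of $\Phi$ for $GL_r$ is the question of whether the ``motivic vector bundles'' of Asok, Fasel and Hopkins \cite{AFH} are algebraic.

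\begin{remintro}
The statement one would like is that $\Phi$ is bijective for every smooth quasi-projective $X$. We neither prove nor disprove it. By the examples of \cite{AFH}, surjectivity for $GL_2$ on all complex projective spaces would contradict Hartshorne's splitting conjecture for rank two bundles. In dimension three one meets the question of Koll\'ar and Peskine, open as far as we know, whether the trivial rank two bundle on $\mathbb P^3_{\mathbb C}$ has a nontrivial degeneration \cite{Kumar}. We also leave open whether (ii) holds for non-split isotropic groups or in characteristic $2$, and we do not claim that the bounds in (iii) are optimal.
\end{remintro}

The proof of (ii) starts by degenerating an arbitrary rank two bundle to a very unstable one (Proposition~\ref{prop:reflection}). The degeneration is a twisted version of the map from $\mathbb P^2$ to the two-dimensional Schubert variety in the affine Grassmannian of $SL_2$. For very unstable bundles the Serre construction is unobstructed, so these bundles are the same thing as oriented zero-cycles, much as in the theory of Euler class groups of Nori and Bhatwadekar--Sridharan. An $\aone$--homotopy yields cobordisms of such cycles, but with the wrong twist. We correct the twist by attaching double lines, an idea modelled on Ferrand's doubling construction, and we show that the number of lines needed is bounded independently of the twist. General groups are reduced to rank two by a procedure resembling linkage. The proof of (iii) uses Prouhet's construction of polynomials with small coefficients that vanish to high order at $1$.

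\subsubsection*{Dependency of sections/prerequisites}
Section~\ref{sec:concordance} proves (i) and two lemmas used throughout. Section~\ref{sec:ranktwo} treats rank two bundles on surfaces; its first three subsections use no homotopy theory. Section~\ref{sec:representability} proves (ii), using Section~\ref{sec:ranktwo}, and then (iii), which is independent of it. Besides \eqref{eqn:AHW}, we rely on Morel's obstruction theory \cite{Morel}, on the computation of $\pi_1^{\aone}(G)$ by Morel and Sawant \cite{MS}, and on homotopy invariance of Grothendieck--Witt groups \cite{Schlichting}. These are stated where they are used.

\subsubsection*{Preliminaries/Notation}
Torsors are Nisnevich locally trivial. The coordinate on $\aone$ is $t$, and we omit pullbacks along $X\times\aone\to X$ from the notation. Tensor products of line bundles are written multiplicatively. A \emph{general} section is a $k$--point of a suitable dense open subset of a finite-dimensional affine space of sections; the word is used only when $k$ is infinite.

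\section{Concordance of torsors}\label{sec:concordance}
This section collects the formal properties of $\Phi$ and then proves Theorem~\ref{thmintro:main}(i) by a gluing argument.

\subsection{The comparison map}
A \emph{concordance} from $\tP_0$ to $\tP_1$ is a torsor on $X\times\aone$ with these restrictions at $t=0$ and $t=1$. We write $\sim$ for the equivalence relation that concordances generate. We use the theorem of Asok, Hoyois and Wendt in the following form.

\begin{prop}[{\cite[Theorems 2.3.5, 3.3.7, Corollary 2.2.2]{AHW2}, \cite[Theorem 2.4]{AHW3}}]\label{prop:AHW}
Suppose $G$ is isotropic reductive and $W$ is smooth and affine. Then $H^1_{\Nis}(W,G)\cong[W,BG]_{\aone}$. For torsors $\tP,\tP'$ on $W$, homotopy classes of paths from $\tP$ to $\tP'$ in the motivic mapping space $\operatorname{Map}(W,BG)$ correspond to naive $\aone$--homotopy classes of isomorphisms $\tP\to\tP'$, naturally in $W$ and $G$.
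\end{prop}

For smooth quasi-projective $X$, fix a Jouanolou device $\pi\colon J\to X$, that is, a torsor under a vector bundle with $J$ affine. It is an $\aone$--weak equivalence. Thus $[X,BG]_{\aone}=H^1_{\Nis}(J,G)$, and $\Phi$ is given by $\pi^*$.

\begin{lem}\label{lem:levi}
Suppose $P\subset G$ is parabolic with Levi factor $M$. A $G$--torsor induced from a $P$--torsor is concordant to the one induced from the associated $M$--torsor. The family of $G/G^{\der}$--torsors underlying this concordance is constant.
\end{lem}

\begin{proof}
Choose a cocharacter $\mu$ defining $P$ and $M$. Conjugation by $\mu(t)$ extends to an endomorphism of $P\times\aone$ over $\aone$. It is the identity at $t=1$ and the projection onto $M$ at $t=0$, and it commutes with the map to $G/G^{\der}$. Push the $P$--torsor forward along it.
\end{proof}

For example, an extension of vector bundles is concordant to the direct sum.

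\begin{lem}\label{lem:chain}
Suppose $k$ is infinite, $X$ is smooth projective of dimension $d$, and $L$ is very ample. Fix a chain of concordances of vector bundles of rank $r$ from $F$ to $F'$, and an integer $j$ with $r-j>d$. For $n\gg0$, any two subbundle inclusions of $N=(L^{-n})^{\oplus j}$ in $F$ and in $F'$ extend to compatible subbundle inclusions of $N$ in all members of the chain.
\end{lem}

\begin{proof}
Matrices of size $r\times j$ and rank less than $j$ have codimension $r-j+1>d+1$. Choose general inclusions at the intermediate vertices of the chain. For $n\gg0$ and each concordance $\mathscr F$, the bundle $\mathscr F\otimes L^n$ is globally generated and has no $H^1$, by Serre's theorems over $k[t]$. So the maps at $t=0,1$ extend to a map $N\to\mathscr F$. After adding $t(t-1)$ times a general map, it is injective on all fibers.
\end{proof}

\subsection{Affine open subschemes with affine complement}

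\begin{lem}\label{lem:neighborhood}
Suppose $X$ is smooth and quasi-projective, and $Z\subset X$ is an affine closed subscheme. There is an \'etale map $V\to X$, with $V$ affine, that is an isomorphism over $Z$.
\end{lem}

\begin{proof}
Let $\pi\colon J\to X$ be a torsor under the vector bundle $\mathscr V$, with $J$ affine. It has a section $\sigma$ over $Z$. The section $y\mapsto y-\sigma(\pi(y))$ of $\pi^*\mathscr V$ over $\pi^{-1}(Z)$ extends to $J$. Let $V_0$ be the zero scheme of an extension. Then $V_0\times_XZ=\sigma(Z)$, and $V_0\to X$ is \'etale along $\sigma(Z)$ by the Jacobian criterion. Invert a function on $V_0$ that is $1$ on $\sigma(Z)$ and vanishes on the non-\'etale locus.
\end{proof}

\begin{thm}\label{thm:twostrata}
Suppose $k$ is any field, $G$ is isotropic reductive, and $X$ is smooth and quasi-projective. If there is an affine open $U\subset X$ with affine complement, then $\Phi$ is bijective.
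\end{thm}

\begin{proof}
Choose $V$ as in Lemma~\ref{lem:neighborhood} for the complement of $U$, and put $W=U\times_XV$. This is a Nisnevich square with $U$, $V$ and $W$ affine. Hence $\operatorname{Map}(X,BG)$ is the homotopy fiber product of the mapping spaces of $U$ and $V$ over that of $W$.

By Proposition~\ref{prop:AHW}, every component of this fiber product contains a point given by torsors on $U$ and $V$ and an isomorphism between them over $W$. These glue to a torsor on $X$, so $\Phi$ is surjective.

Suppose $\Phi(\tP)=\Phi(\tP')$. The same proposition gives isomorphisms $\varphi_U$ and $\varphi_V$ from $\tP$ to $\tP'$ over $U$ and $V$ whose restrictions to $W$ are naively homotopic. Homotopies in a group can be multiplied, so there is an automorphism $\gamma(t)$ of $\tP$ over $W\times\aone$ with $\gamma(0)=1$ and $\gamma(1)=\varphi_V^{-1}\varphi_U$. Gluing $\tP|_{U\times\aone}$ to $\tP|_{V\times\aone}$ by $\gamma$ gives a concordance from $\tP$ to $\tP'$.
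\end{proof}

\begin{ex}\label{ex:twostrata}
The hypothesis holds for unions of two affine opens, and so for curves. It holds if $X$ is projective over an affine variety with fibers of dimension $\leq1$, since $X$ then has an ample hypersurface that is finite over the base \cite[Theorem 5.1]{GLL}.

It also holds for a connected non-projective surface $X$ over an infinite perfect field. Choose a smooth projective compactification $\bar X$. Let $C\subset\bar X$ be an irreducible ample curve that meets the boundary and contains all isolated boundary points. Then $X\cap C$ is affine. So is $X\setminus C$, being the complement of a divisor in the smooth affine surface $\bar X\setminus C$.
\end{ex}

\section{Rank two bundles on surfaces}\label{sec:ranktwo}
The aim of this section is to classify rank two bundles with fixed determinant up to concordance. Section~\ref{ss:serre} converts bundles into oriented zero-cycles, and Section~\ref{ss:twist} constructs cobordisms of such cycles. These are combined into a cancellation theorem in Section~\ref{ss:cancellation}. The main result is Theorem~\ref{thm:ranktwo}.

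Throughout, $k$ is infinite, perfect and of characteristic $\neq2$, and $S$ is a smooth, projective, geometrically connected surface with a line bundle $\Lambda$. A \emph{$\Lambda$--bundle} is a vector bundle with a nondegenerate $\Lambda$--valued alternating form, written $s\wedge v$. Concordances of $\Lambda$--bundles are required to carry such a form. In rank two, the form is an isomorphism of the determinant with $\Lambda$. We write $H(F)=F\oplus(F^\vee\otimes\Lambda)$ for the hyperbolic $\Lambda$--bundle.

Choose a very ample $L$ and a nonzero $\ell\in H^0(S,L)$ such that $\Lambda$ has a trivialization $\lambda$ on $U=S\setminus V(\ell)$. We may arrange that $U$ contains any given closed point. Using $\ell$ and $\lambda$, we regard sections of $L^i\Lambda^j$ as functions on $U$.

\subsection{Oriented cycles and the Serre construction}\label{ss:serre}

\begin{defn}
A \emph{cycle} is a finite local complete intersection $Z\subset U$ together with an \emph{orientation}, that is, a generator of $\det(I_Z/I_Z^2)$. We write $\xi\sqcup\eta$ for the union of disjoint cycles, and $u\xi$ for $\xi$ with its orientation multiplied by a unit $u$.

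An \emph{$m$--cobordism} is a local complete intersection $W\subset S\times\aone$, finite and flat over $\aone$, together with a generator of $\det(I_W/I_W^2)\otimes\Lambda^{-1}L^{-2m}$. Its fibers at $t=0,1$ are required to lie in $U$, so that they are cycles. We write $\xi\approx_m\xi'$ if the two cycles are joined by a chain of $m$--cobordisms.
\end{defn}

If $W\subset U\times\aone$, a generator of $\det(I_W/I_W^2)$ makes $W$ an $m$--cobordism for every $m$. To any cobordism we may add a constant cycle that is disjoint from its image in $S$.

Let $E$ be a rank two $\Lambda$--bundle, let $A$ be a product of powers of $L$ and $\Lambda$, and let $s\colon A\to E$ have finite zero scheme contained in $U$. If $s=(f,g)$ in a local basis with $e_1\wedge e_2=1$, then $f\wedge g$ is an orientation independent of the basis. We denote the resulting cycle by $Z(s)$.

Conversely, suppose $m$ is so large that $H^1(S,\Lambda L^{2m})=H^2(S,\Lambda L^{2m})=0$. \emph{We assume this of $m$ from now on.} For a cycle $\xi$ with underlying scheme $Z$, the local-to-global spectral sequence gives
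\[
\Ext^1(I_Z\otimes L^{-m},\Lambda L^m)\cong H^0\bigl(Z,\det(I_Z/I_Z^2)^\vee\otimes\Lambda L^{2m}\bigr),
\]
and generators on the right correspond to locally free extensions. This is the Serre construction. It produces a $\Lambda$--bundle
\begin{equation}\label{eqn:serre}
0\longrightarrow\Lambda L^m\overset{s}\longrightarrow B_m(\xi)\longrightarrow I_Z\otimes L^{-m}\longrightarrow0,
\end{equation}
which together with $s$ is determined up to isomorphism by the condition $Z(s)=\xi$. The same argument applies on $S\times\aone$. Therefore
\begin{equation}\label{eqn:cobordismconcordance}
\xi\approx_m\xi'\quad\Longrightarrow\quad B_m(\xi)\sim B_m(\xi').
\end{equation}

The next result puts every bundle in the form \eqref{eqn:serre}. It exchanges a very negative subsheaf for a very positive one.

\begin{prop}\label{prop:reflection}
Suppose $s\in H^0(S,E\otimes L^m)$ has finite zero scheme $Z\subset U$, and $c\in H^0(S,\Lambda L^{2m})$ has no zero on $Z$. Then $E\sim B_m(c^{-2}Z(s))$. In particular, $E\sim B_m(Z(s))$ when $\lambda\ell^{2m}$ is a regular section of $\Lambda L^{2m}$.
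\end{prop}

\begin{proof}
Trivialize $L$ and $\Lambda$ locally. Let $\mathscr E\subset E[t,t^{-1}]$ be the $\O_S[t]$--submodule generated by $s$ and by the elements
\[
tv\quad\text{and}\quad cv+t^{-1}(s\wedge v)s\qquad(v\in E).
\]
It does not depend on the trivializations, and it agrees with $E$ for $t\neq0$.

Where $c$ is invertible, $\mathscr E=g(E[t])$ for the transvection $g(v)=v+(ct)^{-1}(s\wedge v)s$. Indeed, $g(s)=s$ and $g(tv-c^{-1}(s\wedge v)s)=tv$. Where $s\neq0$, choose $w$ with $s\wedge w=1$. Then $t^{-1}s+cw$ and $tw$ form a basis of $\mathscr E$, and their product is $1$. These two open sets cover $S$, so $\mathscr E$ is a concordance of $\Lambda$--bundles from $E_0=\mathscr E/t\mathscr E$ to $E$.

The map $E\to E_0$, $v\mapsto tv$, kills $s$. It factors through $E/L^{-m}=I_Z\otimes\Lambda L^m$, and hence extends to $s_0\colon\Lambda L^m\to E_0$. Off $Z$ this map has no zeros, since $tw$ is part of a basis. Near $Z$, identifying $E_0$ with $E$ by means of $g$ gives $s_0=-s/c$. Thus $Z(s_0)=c^{-2}Z(s)$.
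\end{proof}

A \emph{double point} is a cycle supported at a closed point $p$ and of length two over $\kappa(p)$.

\begin{lem}\label{lem:double}
Any two double points supported at $p$ are joined by a chain of cobordisms supported on $\{p\}\times\aone$.
\end{lem}

\begin{proof}
Write $\hat\O_{S,p}=\kappa[[x,y]]$. The group $SL_2(\kappa)$ acts on double points by linear substitutions. It is generated by elementary matrices, so each orbit is connected by cobordisms. We may therefore assume that the ideal is $(x^2,y)$, with orientation $(u_0+u_1x)\,x^2\wedge y$. Replacing $u_1$ by $tu_1$ reduces to $u_1=0$. Finally, the substitution $(x,y)\mapsto(u_0x,u_0^{-1}y)$ multiplies $x^2\wedge y$ by $u_0$.
\end{proof}

\subsection{Changing the twist of a cobordism}\label{ss:twist}
Sections of a concordance exist only after a positive twist, so their zero loci are $m$--cobordisms for very negative $m$. To use \eqref{eqn:cobordismconcordance} we need large positive $m$. The two twists differ by a square, which suggests the following notion.

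\begin{defn}
An \emph{even cobordism} is a smooth curve $W\subset S\times\aone$ with a rational section $\omega$ of $\det(I_W/I_W^2)\otimes\Lambda$, subject to three conditions.
\begin{enumerate}
\item[(i)] $W$ is finite over $\aone$, and its fibers at $t=0,1$ are reduced and lie in $U$.
\item[(ii)] $W\to S$ is an immersion on a dense open subset of $W$.
\item[(iii)] The divisor of $\omega$ is even and does not meet the fibers at $t=0,1$.
\end{enumerate}
Its \emph{ends} are the cycles at $t=0,1$, and its \emph{trace} is the closure of its image in $S$.
\end{defn}

\begin{lem}\label{lem:twist}
Suppose $W$ is an even cobordism with ends $\xi,\xi'$ and trace $\Gamma$. There is an integer $N$ with the following property. For every $m$, and every curve $D\subset S$ having no component in common with $\Gamma$, there is a cycle $h$ of length $\leq N$, supported on $\Gamma\setminus D$, such that $\xi\sqcup h\approx_m\xi'\sqcup h$ by cobordisms lying over $\Gamma$.
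\end{lem}

\begin{proof}
Let $T\subset W$ be the union of the ends. Let $W'\subset W\setminus T$ be a dense open subset that is immersed in $U\setminus D$ and is the full preimage of its image. The rational section $\omega_m=\omega\lambda^{-2}\ell^{-2m}$ of $\det(I_W/I_W^2)\otimes\Lambda^{-1}L^{-2m}$ has divisor $2D_m$, with $D_m$ disjoint from $T$.

We first make $D_m$ effective and of bounded degree, working on one component of $W$ at a time. Let $\gamma$ be the genus of its smooth completion, and let $\infty$ be a point at infinity. Choose $\nu\in\Z$ such that
\[
2\gamma+1\leq\deg(D_m+\nu\infty-T)<2\gamma+1+\deg\infty,
\]
where degrees are taken over the field of constants. By Riemann--Roch, there are sections $g$ of $\O(D_m+\nu\infty)$ equal to $1$ on $T$. The divisor $D_m+\nu\infty-T$ is very ample, so a general such section has simple zeros, all in $W'$. Replace $\omega_m$ by $g^2\omega_m$. This leaves the ends unchanged. The divisor of $\omega_m$ on $W$ is now $2\sum q_i$, with distinct $q_i\in W'$ whose total degree is bounded independently of $m$ and $D$.

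Let $q$ be one of the $q_i$, with image $p\in U$. There are regular parameters $x,y$ of $\O_{S,p}$ and $\varphi\in\O_{S,p}$ such that $W=V(y,t-\varphi)$ over $\O_{S,p}$. Here $\varphi(p)\neq0,1$, because $q\notin T$. Write $\omega_m=ux^2\,y\wedge(t-\varphi)$ with $u\in\O_{S,p}^\times$. Over $\O_{S,p}$, replace $W$ by
\[
V\bigl(y,\;x^2(t-\varphi)\bigr),\qquad\text{with generator}\quad u\,y\wedge x^2(t-\varphi).
\]
This agrees with $(W,\omega_m)$ away from $\{p\}\times\aone$. Doing this at every $q_i$ gives an $m$--cobordism. Its ends are $\xi$ and $\xi'$, each with one double point added at every $p_i$. By Lemma~\ref{lem:double}, we may take the same double points at both ends.
\end{proof}

\begin{lem}\label{lem:even}
Suppose $F\sim F'$ are rank two $\Lambda$--bundles. Let $z$ and $z'$ be sections of $F\otimes L^n$ and $F'\otimes L^n$ with reduced finite zero schemes in $U$. There is a cycle $Y$, disjoint from $Z(z)$ and $Z(z')$, and a chain of even cobordisms from $Z(z)\sqcup Y$ to $Z(z')\sqcup Y$ whose traces have pairwise no common component.
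\end{lem}

\begin{proof}
Put $\tau=t(t-1)$, and choose a nonempty chain of concordances from $F$ to $F'$. Pull each one back along a polynomial congruent to $0$ modulo $t^3$ and to $1$ modulo $(t-1)^3$. The concordances are then constant modulo $t^3$ and modulo $(t-1)^3$.

Let $i\gg0$. Choose a general $a\in H^0(L^i)$, and a general $e\in H^0(\Lambda L^{2n+i})$ vanishing on $Z(z)\cup Z(z')$. Then $Y=V(a,e)$ is reduced, lies in $U$, and misses $Z(z)\cup Z(z')$. Orient it by $a\wedge e$. Since $H^1(S,L^i)=0$, the Koszul sequences of $z$ and $z'$ give sections $v$ of $F\otimes L^{n+i}$ and $v'$ of $F'\otimes L^{n+i}$ with
\[
z\wedge v=e=z'\wedge v'.
\]
At each intermediate vertex of the chain, choose a general section of the twist by $L^{n+i}$. Its zero scheme is reduced and lies in $U$.

For each concordance $\mathscr E$, prescribe a section of $\mathscr E\otimes L^{n+i}$ modulo $\tau^3$ as follows. At an intermediate vertex, use the chosen section, constant in $t$. At $F$, use $az+t^2v$. At $F'$, use $az'+(t-1)^2v'$. By Serre vanishing these data lift to a global section $\mathbf s$. We add to it $\tau^3\sigma$, where $\sigma$ is general in a space of sections that separates pairs of points and $1$--jets on $S\times\aone$.

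Let $W^\circ$ be the zero scheme of $\mathbf s$ on $\{\tau\neq0\}$. It is a smooth curve. Counting dimensions of incidence varieties gives the following.
\begin{itemize}
\item Pairs of distinct points of $W^\circ$ with the same $t$ form a set of dimension $\leq5-4=1$. So no component of $W^\circ$ lies in a fiber over $\aone$.
\item Pairs of distinct points with the same image in $S$ form a finite set, and $W^\circ$ is nowhere tangent to the $\aone$--direction. So $W^\circ\to S$ is generically an immersion.
\item $W^\circ$ has only finitely many points over a given curve in $S$, such as the union of the traces already constructed.
\end{itemize}
Let $W$ be the closure of $W^\circ$. The section $\mathbf s$ gives a generator of $\det(I_W/I_W^2)\otimes\Lambda L^{2(n+i)}$ on $W^\circ$. Dividing it by $\ell^{2(n+i)}$ gives $\omega$.

It remains to examine the ends. At an intermediate vertex the zeros are transverse, and there is nothing to check. Consider the end $F$; the end $F'$ is the same. Along $Z(z)$ the zeros are transverse, and $\omega$ restricts to $a^2$ times the orientation of $Z(z)$. Near $V(a)\times\{0\}$, in a basis $z,w$ with $z\wedge w=1$, we have
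\[
\mathbf s=\bigl(a+t^2f,\;t^2(e+tg)\bigr)
\]
for some functions $f,g$. So $W=V(a+t^2f,\,e+tg)$ there. It is \'etale over $\aone$, with fiber $Y$, and $\omega/t^2$ restricts to $a\wedge e$.

Hence $W$ is smooth and finite over $\aone$, and $\omega$ has even divisor. By weak approximation on $W$, we can multiply $\omega$ by the square of a rational function so that it restricts to the required orientation at each of the finitely many points of the two ends.
\end{proof}

\subsection{Cancellation}\label{ss:cancellation}
The auxiliary cycles $Y$ and $h$ must now be absorbed. The next lemma finds room for them among the zeros of sections of a high twist.

\begin{lem}\label{lem:room}
Suppose $E,E'$ are rank two $\Lambda$--bundles. Let $s,s'$ be sections of $E\otimes L^n$ and $E'\otimes L^n$ whose zero cycles $\xi,\xi'$ are nonempty and reduced. Fix a curve $\Gamma\subset S$, a finite set $\Sigma$ of closed points disjoint from $\xi\cup\xi'$, and an integer $N$.

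There are an integer $m$ and an irreducible curve $C\not\subset\Gamma$, containing $\xi\cup\xi'$ and missing $\Sigma$, with the following property. For every cycle $\eta$ of length $\leq N$ disjoint from $C$, there is a cycle $\rho$, disjoint from $\Gamma\cup\xi\cup\xi'\cup\eta$, such that
\[
E\sim B_m(\xi\sqcup\eta\sqcup\rho)\qquad\text{and}\qquad E'\sim B_m(\xi'\sqcup\eta\sqcup\rho).
\]
\end{lem}

\begin{proof}
\emph{Choice of $C$ and $m$.} For $n'\gg0$, take a general $e\in H^0(\Lambda L^{n+n'})$ vanishing on $\xi\cup\xi'$. The curve $C=V(e)$ is smooth and irreducible, misses $\Sigma$, and is not contained in $\Gamma\cup V(\ell)$. As in Lemma~\ref{lem:even}, write $e=s\wedge v=s'\wedge v'$ with sections $v,v'$ of $E\otimes L^{n'}$ and $E'\otimes L^{n'}$. Since $C$ is smooth, $v$ has no zero on $\xi$ and $v'$ has none on $\xi'$.

Let $j\gg0$ and $m=n+2j$. Choose a general $u\in H^0(L^j)$ equal to $1$ on $\xi\cup\xi'$. Its zeros on $C$ are simple, and they avoid $\Gamma$, $V(\ell)$ and the zeros of $v$ and $v'$.

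\emph{Choice of sections.} Given $\eta$, choose $a\in H^0(L^{2j})$, $b\in H^0(L^{m-n'})$ and $c\in H^0(\Lambda L^{2m})$ such that:
\begin{enumerate}
\item[(a)] on $C$ we have $a=u^2$, $b=\ell^{m-n'}$ and $c=\lambda\ell^{2m-j}u$;
\item[(b)] near $\eta$, the functions $a,b$ generate $I_\eta$, and $e\cdot(a\wedge b)$ is the orientation of $\eta$; moreover $c=1$ on $\eta$;
\item[(c)] $V(a,b)=\eta\sqcup R$ with $R$ finite and disjoint from $\Gamma\cup V(\ell)\cup C$, and $c$ has no zero on $R$.
\end{enumerate}
This is possible for all $\eta$ once $j$ is large in terms of $C$ and $N$. Indeed, (a) and (b) prescribe the sections on $C$ and on $V(I_\eta^2)$, which has length $\leq3N$. Sections on $C$ lift to $S$ for large $j$. The sections divisible by $e$ form the complete linear system of a product of more than $3N$ very ample bundles, so they interpolate on any subscheme of $S\setminus C$ of length $\leq3N+1$, also over $\bar k$. Thus (a) and (b) can be met with no base points outside $C\cup\eta$. By (a), the sections $a$ and $b$ have no common zero on $C$. Choosing first $b$, then $a$, then $c$ general gives (c).

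\emph{A cobordism on $C$.} Put $\mathbf s=as+tbv$, and let $W$ be the zero scheme of its restriction to $C\times\aone$. At points of $C\setminus U$ we have $b=0$ and $as\neq0$. So $W\subset U\times\aone$, and $W$ is finite over $\aone$.

Near $\xi$, the function $a$ is a unit and $v\wedge\mathbf s=-ae$. Hence $W$ is the zero scheme of $\mathbf s$ on $S\times\aone$ there. Away from $\xi$, choose a basis $s,w$ with $s\wedge w=1$ and write $v=fs+ew$. Then
\[
\mathbf s=(a+tbf)\,s+tbe\,w,\qquad W=V(a+tbf,\,e),\qquad tbf=-u^2\ \text{ on $W$}.
\]
In particular $W$ is a local complete intersection, flat over $\aone$. On the part of $W$ where $u\neq0$, it is the zero scheme of $\mathbf s$. Orient it there by $u^{-2}$ times the orientation given by $\mathbf s$. Away from $\xi$ this is
\[
u^{-2}tb\cdot(a+tbf)\wedge e=-f^{-1}\cdot(a+tbf)\wedge e.
\]
As $f$ is a unit at the zeros of $u$ on $C$, the orientation extends to all of $W$.

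The end of $W$ at $t=0$ is $\xi\sqcup h$, where $h$ consists of double points at the zeros of $u$ on $C$. The orientation of $\xi$ is unchanged because $u=1$ on $\xi$. Let $W_1$ be the end at $t=1$, on which $u$ is a unit.

\emph{Conclusion.} Consider $s_1=as+bv\in H^0(E\otimes L^m)$. Off $C$, the sections $s,v$ form a basis with $s\wedge v=e$. So the zero cycle of $s_1$ off $C$ is $V(a,b)$, oriented by $e\cdot(a\wedge b)$. By (a) and (b),
\[
c^{-2}Z(s_1)=W_1\sqcup\eta\sqcup R\;\approx_m\;\xi\sqcup h\sqcup\eta\sqcup R,
\]
where $R$ is oriented by $c^{-2}e\cdot(a\wedge b)$. Proposition~\ref{prop:reflection} and \eqref{eqn:cobordismconcordance} give $E\sim B_m(\xi\sqcup\eta\sqcup\rho)$ with $\rho=h\sqcup R$.

The same $u,a,b,c$ work for $E'$. They yield the same oriented $R$, and double points with the same support as $h$. Lemma~\ref{lem:double} finishes the proof.
\end{proof}

\begin{thm}\label{thm:cancellation}
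Suppose $E,E'$ are rank two $\Lambda$--bundles. If $E\perp F\sim E'\perp F$ for some $\Lambda$--bundle $F$, then $E\sim E'$.
\end{thm}

\begin{proof}
Let $\bar F$ be $F$ with the negative form. The diagonal is a Lagrangian of $F\perp\bar F$, so $F\perp\bar F\sim H(F)$ by Lemma~\ref{lem:levi}. Choose a surjection $A^{\oplus j}\to F$, with $A$ a line bundle and with kernel $K$. Then $H(F)\perp H(K)\sim H(A)^{\perp j}$. So we may assume $F=H(A)^{\perp j}$. We induct on $j$, for all pairs $E,E'$ at once; the case $j=0$ is trivial.

Let $j\geq1$ and $n\gg0$. Choose general sections $s$, $s'$ and $(x,y)$ of $E\otimes L^n$, $E'\otimes L^n$ and $H(A)\otimes L^n$. Their zero cycles $\xi$, $\xi'$ and $\beta$ are nonempty, reduced and disjoint. Then $\sigma=(s,x,y)$ and $\sigma'=(s',x,y)$ span line subbundles of $E\perp H(A)$ and $E'\perp H(A)$. Put
\[
E_1=\sigma^\perp/\sigma,\qquad E_1'=\sigma'^\perp/\sigma'.
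\]
The given chain of concordances has rank at least $4$, so the line subbundles extend along it by Lemma~\ref{lem:chain}. Reducing by them gives $E_1\perp H(A)^{\perp(j-1)}\sim E_1'\perp H(A)^{\perp(j-1)}$. By induction, $E_1\sim E_1'$.

The vector $(0,x,y)$ is orthogonal to $\sigma$, and so defines a section $z$ of $E_1\otimes L^n$. It vanishes exactly where $s=0$ or $(x,y)=0$. At a point of $\xi$, the fiber of $E_1$ is that of $E$, and $z\equiv(-s,0,0)$ has derivative $-ds$. At a point of $\beta$, the fiber is that of $H(A)$, and $z$ has derivative $d(x,y)$. Thus $Z(z)=\xi\sqcup\beta$. Likewise $E_1'$ has a section with zero cycle $\xi'\sqcup\beta$.

By Lemma~\ref{lem:even}, there are even cobordisms $W_1,\dots,W_p$ joining $\xi\sqcup\beta\sqcup Y$ to $\xi'\sqcup\beta\sqcup Y$. Let $\Gamma$ be the union of their traces. Let $N$ be the length of $\beta\sqcup Y$ plus the sum of the bounds that Lemma~\ref{lem:twist} gives for the $W_i$. Apply Lemma~\ref{lem:room} to $s,s',\Gamma,N$ and $\Sigma=\beta\cup Y$, obtaining $C$ and $m$.

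Now apply Lemma~\ref{lem:twist} to each $W_i$ with this $m$, taking for $D$ the union of $C$ and the other traces. Let $h_i$ be the resulting cycles, and put $\eta=\beta\sqcup Y\sqcup h_1\sqcup\dots\sqcup h_p$. This cycle has length $\leq N$ and misses $C$, and $\xi\sqcup\eta\approx_m\xi'\sqcup\eta$ by cobordisms over $\Gamma$. The cycle $\rho$ of Lemma~\ref{lem:room} misses $\Gamma$, so it can be added to all of them. Hence
\[
E\sim B_m(\xi\sqcup\eta\sqcup\rho)\sim B_m(\xi'\sqcup\eta\sqcup\rho)\sim E'.\qedhere
\]
\end{proof}

\subsection{Comparison with $\aone$--homotopy classes}\label{ss:obstruction}
We recall the relevant obstruction theory in the generality needed later; see \cite[Appendix B]{Morel} and \cite[\S6]{AF}. Suppose $G$ is split reductive with maximal split torus $T$, and $G^{\der}$ is simply connected. Fix a torsor $\tau$ on $S$ under the split torus $G/G^{\der}$. A \emph{$\tau$--torsor} is a $G$--torsor together with an isomorphism of its $G/G^{\der}$--torsor with $\tau$. Let $[S,BG]_\tau$ be the set of $\aone$--homotopy classes of lifts of $\tau$ along $BG\to B(G/G^{\der})$.

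The $\aone$--homotopy fiber of this map is $BG^{\der}$ \cite[Theorem 2.2.5]{AHW2}, which is $\aone$--simply connected. The surface $S$ has Nisnevich cohomological dimension $2$. Consequently a $T$--torsor lifting $\tau$, used as base point, determines a bijection
\begin{equation}\label{eqn:obstruction}
[S,BG]_\tau\cong H^2_{\Nis}\bigl(S,\pi_1^{\aone}(G^{\der})\bigr),
\end{equation}
where the sheaf is twisted by that $T$--torsor. The bijection is natural for inclusions of groups containing $T$.

For $G=GL_2$ and $\tau=\Lambda$, the $\tau$--torsors are the rank two $\Lambda$--bundles, and the right-hand side is $\CHW^2(S,\Lambda)=H^2_{\Nis}(S,\KMW(\Lambda))$. Write $\epsilon(E)$ for the class of $E$. We need three standard facts about this group \cite[Chapter 5 and \S8.2]{Morel}.
\begin{enumerate}
\item[(O1)] It is generated by the images of the local cohomology groups at closed points $p$. These are twisted forms of the Grothendieck--Witt groups $GW(\kappa(p))$, and are generated by the rank one forms $[p,o]$, where $o$ is an orientation of the reduced point $p$.
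\item[(O2)] It surjects onto $H^2_{\Nis}(S,\KM)=CH^2(S)$. The kernel is the image of $H^2_{\Nis}(S,\mathbf I^3(\Lambda))$, and is generated by the differences $[p,o]-[p,o']$.
\item[(O3)] For a reduced cycle $\xi$ with components $(p,o)$ we have
$\epsilon(B_m(\xi))-\epsilon(H(\Lambda L^m))=\sum[p,o]$.
\end{enumerate}
Fact (O3) is the localization of the Euler class. Off $\xi$, the sequence \eqref{eqn:serre} gives a concordance to $H(\Lambda L^m)$, so the difference is a sum of local classes. The local class at $p$ is pulled back from the section $(x,y)$ of the trivial bundle on $\A^2$. That class is the generator defined by the $\aone$--equivalence $SL_2\to\A^2\setminus0$, and we normalize $[p,o]$ accordingly.

\begin{lem}\label{lem:point}
Let $E$ be a rank two $\Lambda$--bundle and $(p,o)$ an oriented closed point of $U$. For $m\gg0$ there are reduced cycles $\xi_1,\xi_2$ missing $p$ such that $E\sim B_m(\xi_1)\sim B_m(\xi_2\sqcup(p,o))$.
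\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:reflection} to a general section of $E\otimes L^m$, and to a general section with a prescribed simple zero at $p$ inducing $o$.
\end{proof}

\begin{thm}\label{thm:ranktwo}
The map $\epsilon$ is a bijection from the set of concordance classes of rank two $\Lambda$--bundles to $\CHW^2(S,\Lambda)$.
\end{thm}

\begin{proof}
In Lemma~\ref{lem:point}, add $(p,o)$ to the first cycle or delete it from the second. By (O3), the image of $\epsilon$ is stable under adding and subtracting $[p,o]$. We may choose $U$ to contain any given $p$, so $\epsilon$ is surjective by (O1).

Suppose $\epsilon(E)=\epsilon(E')$. By Proposition~\ref{prop:AHW}, the homotopy between the two lifts is represented on $J$ by an isomorphism $\pi^*E\to\pi^*E'$. Its determinant is naively homotopic to $1$, hence equal to $1$. So it is an isomorphism of $\pi^*\Lambda$--bundles.

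Let $GW^-(S,\Lambda)$ be the Grothendieck group of $\Lambda$--bundles, modulo the relations $[F]=[H(V)]$ for Lagrangian subbundles $V\subset F$. On regular separated Noetherian $\Z[1/2]$--schemes, Grothendieck--Witt theory satisfies Mayer--Vietoris and is $\aone$--invariant \cite[Theorems 9.7 and 9.8]{Schlichting}. Therefore $\pi^*\colon GW^-(S,\Lambda)\to GW^-(J,\pi^*\Lambda)$ is an isomorphism, and $[E]=[E']$ in $GW^-(S,\Lambda)$.

By Lemma~\ref{lem:levi}, the defining relations of this group hold in the monoid of concordance classes. So $E\perp F\sim E'\perp F$ for some $F$, and Theorem~\ref{thm:cancellation} gives $E\sim E'$.
\end{proof}

\section{Representability results}\label{sec:representability}
We now complete the proofs of the theorems in the introduction. Section~\ref{ss:levi} reduces torsors on a surface to a Levi subgroup whose simple factors are copies of $SL_2$, and Section~\ref{ss:surfaces} deduces the theorem on surfaces. Section~\ref{ss:largerank} treats vector bundles in arbitrary dimension.

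\subsection{Reduction to a Levi subgroup}\label{ss:levi}
Keep $k$, $S$ and $L$ as in Section~\ref{sec:ranktwo}. Let $G$ be split with simply connected derived group, and fix $T\subset B\subset G$. For each simple root $\beta$, choose a character $\omega_\beta$ of $T$ extending the fundamental weight. Let $V_\beta$ be the Weyl module with highest weight vector $v_\beta$ of weight $\omega_\beta$. The orbit of the line through $v_\beta$ is a closed subvariety $G/P_\beta\subset\mathbb P(V_\beta)$, with $P_\beta$ a maximal parabolic.

\begin{lem}\label{lem:parabolic}
Suppose $\beta,\gamma$ are simple roots with $\langle\beta,\gamma^\vee\rangle=-1$, and $\tP$ is a $G$--torsor on $S$. For all $n\gg0$, the torsor $\tP$ has a reduction to $P_\beta$ over $S$ whose line bundle associated with $\omega_\beta$ is $L^{-n}$.
\end{lem}

\begin{proof}
Choose a reduction of $\tP$ to $B$ at the generic point. Each $B$--stable subspace of a representation $V$ then defines a saturated subsheaf of the associated bundle $V(\tP)$. This subsheaf is reflexive, hence locally free. For a simple root $\delta$ and a closed point $p$, let $o_\delta(p)$ be the order of vanishing at $p$ of the inclusion of the line bundle defined by $v_\delta$. Put $o(p)=\sum_\delta o_\delta(p)\delta^\vee$. The set $\Sigma$ where $o\neq0$ is finite, and the $B$--reduction extends to $S\setminus\Sigma$.

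\emph{Step 1: for any $B$--eigenvector $v$ of weight $\omega$, the associated line bundle vanishes to order $\langle\omega,o(p)\rangle$ at $p$.} Trivialize $\tP$ over $R=\O_{S,p}^h$, with fraction field $K$, and represent the reduction by $g\in G(K)$. The $\omega_\delta$ and the characters of $G$ together give a basis of $X^*(T)$, and $R$ is factorial. So we may multiply $g$ by an element of $T(K)$ to make all $gv_\delta$ primitive vectors over $R$, and all characters of $G$ units at $g$. By the Iwasawa decomposition at each height one prime, $gv$ is then primitive as well. The Iwasawa decomposition for the valuation $\ord_p$ gives a cocharacter $\mu$, independent of $v$, with $\ord_p(gv)=\langle\omega,\mu\rangle$. Testing on the $v_\delta$ and on the characters of $G$ shows that $\mu=o(p)$.

\emph{Step 2: we may assume that every nonzero $o(p)$ is a simple coroot.} Let $\mathscr R_\delta\subset V_\delta(\tP)$ be the rank two subsheaf defined by the weights $\omega_\delta$ and $\omega_\delta-\delta$. Let $r_1,r_2$ be a basis of it at $p$. Then $r_1\wedge r_2$ generates the line bundle defined by a $B$--eigenvector of weight $2\omega_\delta-\delta$ in the second exterior power of $V_\delta$. By Step 1, the least order $\mu_\delta(p)$ at $p$ of a local section of $\mathscr R_\delta$, viewed in $V_\delta(\tP)$, satisfies
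\begin{equation}\label{eqn:order}
\mu_\delta(p)\leq o_\delta(p)-\tfrac12\langle\delta,o(p)\rangle.
\end{equation}
Also $\mu_\delta(p)\leq o_\delta(p)$, since $\mathscr R_\delta$ contains the line bundle defined by $v_\delta$.

A general section of a high twist of $\mathscr R_\delta$ has order $\mu_\delta(p)$ in $V_\delta(\tP)$ at each $p\in\Sigma$, and has only simple zeros elsewhere. Its span at the generic point defines a new $B$--reduction, with the same reduction to the minimal parabolic of type $\delta$. In particular $o_{\delta'}$ is unchanged for $\delta'\neq\delta$. On $\Sigma$ the function $o_\delta$ is replaced by $\mu_\delta$, and outside $\Sigma$ the new $o(p)$ is $0$ or $\delta^\vee$.

Call $p$ bad if $o(p)$ is neither zero nor a simple coroot. The operation just described creates no bad points, and does not increase $o$ on $\Sigma$. If $p$ is bad, then $\langle\delta,o(p)\rangle>0$ for some $\delta$, because $o(p)$ is a nonzero sum of simple coroots. For this $\delta$, the operation lowers $o_\delta(p)$ by \eqref{eqn:order}. After finitely many operations there are no bad points.

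\emph{Step 3: conclusion.} Now $\mu_\beta(p)=0$ for every $p$. Indeed, either $o_\beta(p)=0$, or $o(p)=\beta^\vee$ and \eqref{eqn:order} applies.

Since $\langle\beta,\gamma^\vee\rangle=-1$, the weights $\omega_\beta$, $\omega_\beta-\beta$ and $\omega_\beta-\beta-\gamma$ span a $B$--stable subspace of dimension three in $V_\beta$. Each line in it lies on $G/P_\beta$. To see this, use the $SL_2$ of $\gamma$ to move it into the span of the first two weights, and then use the $SL_2$ of $\beta$.

Let $\mathscr R\supset\mathscr R_\beta$ be the corresponding subsheaf of $V_\beta(\tP)$, and take a general section of $\mathscr R\otimes L^n$ with $n\gg0$. It has no zero outside $\Sigma$, where $\mathscr R$ is a subbundle of rank $3>2$. At each $p\in\Sigma$ it is nonzero in $V_\beta(\tP)$, because $\mu_\beta(p)=0$. We obtain a line subbundle $L^{-n}\subset V_\beta(\tP)$. It lies in the closed subscheme $\tP/P_\beta$ of the projective bundle generically, and hence everywhere.
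\end{proof}

\begin{prop}\label{prop:levi}
There is a standard Levi subgroup $M\subset G$, whose simple roots consist of one long root $\alpha_i$ from each simple factor $G_i$, with the following property. Any two $\tau$--torsors are concordant, as $\tau$--torsors, to torsors induced from $\theta$--torsors under $M$, for one and the same $M/M^{\der}$--torsor $\theta$ lifting $\tau$.
\end{prop}

\begin{proof}
In a component of the Dynkin diagram of rank $\geq2$, choose an end node $\beta$, which is short if there are two root lengths. Its neighbor $\gamma$ satisfies $\langle\beta,\gamma^\vee\rangle=-1$. Removing $\beta$ leaves a connected diagram containing a long root.

Apply Lemma~\ref{lem:parabolic} to both torsors with the same $n$, and then apply Lemma~\ref{lem:levi}. The Levi factor of $P_\beta$ has simply connected derived group, and its abelianization is $G/G^{\der}\times\mathbf G_m$, the second factor being given by $\omega_\beta$. Both Levi torsors therefore have abelianization $(\tau,L^{-n})$. Repeat inside the Levi factor.
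\end{proof}

\subsection{Split groups on surfaces}\label{ss:surfaces}
We use the motivic form of Matsumoto's theorem, due to Morel and Sawant \cite[Theorem 1 and its proof]{MS}. Let $G_i$ be split, simple and simply connected, and let $SL_2\subset G_i$ be the subgroup attached to a long root. The induced map $\KMW=\pi_1^{\aone}(SL_2)\to\pi_1^{\aone}(G_i)$ is an isomorphism if $G_i$ is symplectic, and is the canonical quotient $\KMW\to\KM$ otherwise.

\begin{thm}\label{thm:surfaces}
Suppose $k$ is infinite, perfect and of characteristic $\neq2$, and $G$ is a split reductive $k$--group. For every smooth quasi-projective $k$--scheme $S$ of dimension $\leq2$, the map $\Phi\colon\Conc(S,G)\to[S,BG]_{\aone}$ is bijective.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:twostrata} and Example~\ref{ex:twostrata}, we may assume that $S$ is a connected projective surface. Replacing $k$ by $H^0(S,\O_S)$, we may assume that it is geometrically connected.

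\emph{Reduction to simply connected derived group.} Choose a central extension $\tilde G\to G$ by a split torus $T_0$, such that $\tilde G$ is split and $\tilde G^{\der}$ is simply connected. The group $H^2_{\Nis}(-,\mathbf G_m)$ vanishes on smooth schemes, so $G$--torsors on $S$ and on $J$ lift to $\tilde G$. Hence surjectivity for $\tilde G$ implies surjectivity for $G$. If two $G$--torsors on $S$ become isomorphic on $J$, then their lifts differ on $J$ by a $T_0$--torsor. That torsor comes from $S$, so we can choose lifts that become isomorphic on $J$. Hence injectivity descends too, and we may replace $G$ by $\tilde G$.

The classifying space of a split torus is $\aone$--local. It thus suffices to show, for each $\tau$, that concordance classes of $\tau$--torsors map bijectively to $[S,BG]_\tau$.

\emph{Comparison with $M$.} Let $M$ be as in Proposition~\ref{prop:levi}, and let $\theta$ lift $\tau$. Lift $\theta$ further to a $T$--torsor, and let $\Lambda_i$ be its line bundle associated with $\alpha_i$. The twist of $M^{\der}$ by this torsor is $\prod_iSL(\Lambda_i\oplus\O)$. So a $\theta$--torsor under $M$ is a tuple $(E_i)$ of rank two $\Lambda_i$--bundles. By \eqref{eqn:obstruction} and the theorem of Morel and Sawant, the map $[S,BM]_\theta\to[S,BG]_\tau$ is the product over $i$ of the maps
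\begin{equation}\label{eqn:factors}
\begin{cases}
\CHW^2(S,\Lambda_i)\overset{=}\longrightarrow\CHW^2(S,\Lambda_i)&\text{if $G_i$ is symplectic,}\\
\CHW^2(S,\Lambda_i)\longrightarrow CH^2(S)&\text{otherwise.}
\end{cases}
\end{equation}
These maps are surjective. Theorem~\ref{thm:ranktwo} now shows that every class in $[S,BG]_\tau$ comes from a torsor.

\emph{Injectivity.} By Proposition~\ref{prop:levi}, two $\tau$--torsors with the same class may be assumed to come from tuples $(E_i)$ and $(E_i')$ for the same $\theta$. By \eqref{eqn:factors} and (O2), $\epsilon(E_i')-\epsilon(E_i)$ is zero if $G_i$ is symplectic, and is a sum of classes $[p,o']-[p,o]$ otherwise. In view of Theorem~\ref{thm:ranktwo}, it is enough to show the following. If $G_i$ is not symplectic, then $\epsilon(E_i)$ can be changed by $[p,o']-[p,o]$ without changing the concordance class of the $\tau$--torsor.

Write $\Lambda=\Lambda_i$. As $G_i$ is not symplectic, $\alpha_i$ lies in a subsystem of type $A_2$ consisting of long roots. So the $SL_2$ of $\alpha_i$ maps to $G_i$ through an $SL_3$ on which $T$ acts. The twist of this $SL_3$ is $SL(\Lambda\oplus\O\oplus\Lambda')$ for some line bundle $\Lambda'$. By Lemma~\ref{lem:point} and (O3), it suffices to prove that for $m\gg0$
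\[
B_m(\xi\sqcup(p,o))\oplus\Lambda'\sim B_m(\xi\sqcup(p,o'))\oplus\Lambda'
\]
as bundles with determinant $\Lambda\Lambda'$.

Let $Z=\xi\cup\{p\}$. Both sides are extensions of $I_Z\otimes L^{-m}$ by $\Lambda L^m\oplus\Lambda'$, with classes $(e,0)$ and $(e',0)$, say. The local classes of $e$ and $e'$ agree away from $p$. Since $H^2(S,\Lambda'L^m)=0$, there is $f\in\Ext^1(I_Z\otimes L^{-m},\Lambda')$ that generates the local Ext module at $p$. Interpolate linearly along
\[
(e,0),\quad(e,f),\quad(e',f),\quad(e',0).
\]
At each point of $Z\times\aone$, one of the two components generates the local Ext module. The three families of extensions are therefore locally free, and they are the required concordances.
\end{proof}

\begin{cor}\label{cor:classification}
Theorem~\ref{thmintro:classification} holds.
\end{cor}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:surfaces}, \eqref{eqn:obstruction} and \eqref{eqn:factors}.

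For (ii), Chern classes are invariant under concordance. By Proposition~\ref{prop:levi}, two bundles with the same determinant are concordant to $E\oplus D$ and $E'\oplus D$, where $E,E'$ have rank two and $D$ is a sum of line bundles. This reduces us to $r=2$ with fixed determinant $\Lambda$. As $k$ is algebraically closed, all orientations of a point differ by squares, so $\CHW^2(S,\Lambda)=CH^2(S)$ by (O2). By \eqref{eqn:serre}, we have $c_2(B_m(\xi))-c_2(H(\Lambda L^m))=[\xi]$. Any two bundles are concordant to bundles $B_m(\xi)$ with reduced $\xi$ and the same $m$. So (O3) shows that $\epsilon$ and $c_2$ differ by a constant, and Theorem~\ref{thm:ranktwo} applies.
\end{proof}

\subsection{Vector bundles of large rank}\label{ss:largerank}

\begin{thm}\label{thm:largerank}
Suppose $k$ is infinite and $X$ is a smooth projective $k$--scheme of dimension $d$. The map $\Phi\colon\Conc(X,GL_r)\to[X,BGL_r]_{\aone}$ is surjective if $r>d$, and bijective if $r>2d$.
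\end{thm}

\begin{proof}
We may assume that $X$ is connected. Fix a very ample $L$. There is a map
\[
[X,BGL_r]_{\aone}=H^1_{\Nis}(J,GL_r)\longrightarrow K_0(J)=K_0(X).
\]
It is injective for $r>d$. Indeed, the $\aone$--homotopy fiber $\A^{r+1}\setminus0$ of $BGL_r\to BGL_{r+1}$ is $(r-1)$--connected \cite[Chapter 8]{Morel}, and $X$ has cohomological dimension at most $d$. So it suffices to compare $\Conc(X,GL_r)$ with the rank $r$ classes in $K_0(X)$.

\emph{Surjectivity for $r>d$.} Put $y=[L]$, so that $(y-1)^{d+1}=0$. Any class $x$ of rank $r$ has the form $[F]-jy^a$ with $F$ a vector bundle and $j\geq0$. A bundle of rank greater than $d$ surjects onto $L^N$ for $N\gg0$. Taking kernels $j$ times, we find a bundle $E$ of rank $r$ with
\[
x-[E]\in(y-1)\Z[y].
\]

Say that $E$ has \emph{level $\leq N$} if $E^\vee\otimes L^N$ is globally generated. In that case $E$ surjects onto both $L^N$ and $L^{N+1}$, and the kernels again have level $\leq N$. The bundles
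\[
\ker(E\to L^N)\oplus L^{N+1},\qquad E,\qquad\ker(E\to L^{N+1})\oplus L^N
\]
have rank $r$ and level $\leq N+1$. Their classes are $[E]+\varepsilon y^N(y-1)$ with $\varepsilon=1,0,-1$. Iterating, we see that $[E]+y^N(y-1)f(y)$ is the class of a rank $r$ bundle whenever the polynomial $f$ has coefficients in $\{0,\pm1\}$.

For $i\geq0$ and $q\in\{2,3\}$, the polynomial $f=\pm\prod_{l=1}^i(y^{q^l}-1)$ has such coefficients, and
\[
y^N(y-1)f(y)\equiv\pm q^{i(i+1)/2}(y-1)^{i+1}\pmod{(y-1)^{i+2}}.
\]
The right-hand side does not depend on $N$, so this modification can be repeated on the resulting bundle. The two coefficients for $q=2,3$ are coprime. Hence if $x-[E]\in(y-1)^{i+1}\Z[y]$, we can change $E$ so that $x-[E]\in(y-1)^{i+2}\Z[y]$. After $d$ such steps, $x=[E]$.

\emph{Injectivity for $r>2d$.} If $[E]=[E']$ in $K_0(X)$, then $E\oplus F\sim E'\oplus F$ for some $F$, by Lemma~\ref{lem:levi}. Adding the kernel of a surjection $A^{\oplus j}\to F$, with $A$ a line bundle, we may assume $F=A^{\oplus j}$. It is thus enough to show that $E\oplus A\sim E'\oplus A$ implies $E\sim E'$ in every rank $r>2d$.

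Put $N=(L^{-n})^{\oplus(d+1)}$ with $n\gg0$. General maps $N\to E$ and $N\to E'$ are subbundle inclusions, because $r-d>d$. Let $Q,Q'$ be their cokernels. Lemma~\ref{lem:chain}, applied to the chain from $E\oplus A$ to $E'\oplus A$, gives $Q\oplus A\sim Q'\oplus A$. A general map $N\to A$ is surjective; let $K$ be its kernel. Then
\[
E\sim Q\oplus N\sim Q\oplus A\oplus K\sim Q'\oplus A\oplus K\sim Q'\oplus N\sim E'.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A.~Asok, J.~Fasel, \emph{A cohomological classification of vector bundles on smooth affine threefolds}, Duke Math. J. 163 (2014), 2561--2601.

\bibitem{AFH} A.~Asok, J.~Fasel, M.~J.~Hopkins, \emph{Algebraic vector bundles and $p$--local $\aone$--homotopy theory}, arXiv:2008.03363.

\bibitem{AHW2} A.~Asok, M.~Hoyois, M.~Wendt, \emph{Affine representability results in $\aone$--homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018), 1181--1225.

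\bibitem{AHW3} A.~Asok, M.~Hoyois, M.~Wendt, \emph{Affine representability results in $\aone$--homotopy theory III: finite fields and complements}, Algebr. Geom. 7 (2020), 634--644.

\bibitem{AKW} A.~Asok, S.~Kebekus, M.~Wendt, \emph{Comparing $\aone$--$h$--cobordism and $\aone$--weak equivalence}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017).

\bibitem{Ces} K.~\v Cesnavi\v cius, \emph{Torsors on the complement of a smooth divisor}, arXiv:2204.08233.

\bibitem{GLL} O.~Gabber, Q.~Liu, D.~Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. 164 (2015), 1187--1270.

\bibitem{GuoLiu} N.~Guo, F.~Liu, \emph{The Bass--Quillen conjecture for torsors over valuation rings}, Int. Math. Res. Not. (2025), arXiv:2503.10163.

\bibitem{HY} A.~Hogadi, S.~Yadav, \emph{$\aone$--connectedness of moduli of vector bundles on a curve}, J. Inst. Math. Jussieu 23 (2024).

\bibitem{Kumar} S.~Kumar, \emph{An approach towards the Koll\'ar--Peskine problem via the instanton moduli space}, Proc. Sympos. Pure Math. 86, Amer. Math. Soc. (2012).

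\bibitem{Liu} F.~Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

\bibitem{Morel} F.~Morel, \emph{$\aone$--algebraic topology over a field}, Lecture Notes in Math. 2052, Springer (2012).

\bibitem{MS} F.~Morel, A.~Sawant, \emph{Cellular $\aone$--homology and the motivic version of Matsumoto's theorem}, Adv. Math. 434 (2023).

\bibitem{Schlichting} M.~Schlichting, \emph{Hermitian $K$--theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra 221 (2017), 1729--1844.

\bibitem{Stavrova} A.~Stavrova, \emph{$\aone$--invariance of non-stable $K_1$--functors in the equicharacteristic case}, arXiv:1912.05424.

\bibitem{Stromme} S.~A.~Str{\o}mme, \emph{Deforming rank two vector bundles on $\mathbb P^2$}, Math. Ann. 263 (1983), 385--397.

\end{thebibliography}

\end{document}
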